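\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{Prop}[lemma]{Proposition}
\newtheorem{Thm}[lemma]{Theorem}
\newtheorem{Cor}[lemma]{Corollary}
\newtheorem{Def}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\QGr}{QGr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\wt}{\widetilde}

\title[Interleaving incidence matrices.]{Classifying $\QGr$ for path algebras of finite GK-dimension by interleaving incidence matrices.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Lambda$ be a path algebra or a monomial algebra of finite Gelfand-Kirillov dimension. Holdaway proved that the category $\QGr \Lambda$ is classified by a finite poset, whose elements are the simple objects and whose relations record their extensions. This article gives a short proof that uses no $K$-theory.

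The category is an inverse limit along the incidence matrix of a quiver, so it does not change when matrix factors are regrouped. Regrouping first makes the matrix unitriangular. It then interleaves the powers of any two unitriangular matrices with the same poset.
\end{abstract}

\maketitle

\section{Introduction.}

All algebras are taken over an arbitrary field $k$.

Noncommutative projective geometry studies a graded algebra $\Lambda$ through the category $\QGr\Lambda$ of graded modules modulo torsion \cite{AZ}, with point modules playing the part of points \cite{ATV}. One would like to list the simple objects of this category, and to decide when two algebras give equivalent categories. Holdaway \cite{Ho,HoT} solved both problems for monomial algebras and path algebras of finite GK-dimension. The first class reduces to the second \cite{HS0,HS1}, so we begin with a finite quiver $Q$.

If $kQ$ has finite GK-dimension, each cyclic vertex $v$ is the source of a unique simple cycle $c_v$; write $n_v$ for its length. The {\bf cyclic point module} $\cO_v$ is the quotient of $e_vkQ$ by the span of the paths that are not initial segments of a power of $c_v$. The following three theorems are the main results of \cite{Ho}.

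\begin{Thm}[See Section \ref{sec.simple}]\label{thm.simple}
If $kQ$ has finite GK-dimension, then $v\mapsto\pi^*\cO_v$ is a bijection from the cyclic vertices of $Q$ to the isomorphism classes of simple objects of $\QGr kQ$.
\end{Thm}

\begin{Def}
The {\bf Ext-quiver} $E_Q$ has the cyclic vertices of $Q$ as its vertices. It has one arrow $v\to w$ when $v\neq w$ and some path in $Q$ from $v$ to $w$ has length divisible by $n_vn_w$, and it has no other arrows.
\end{Def}

\begin{Thm}[See Section \ref{sec.ext}]\label{thm.ext}
If $kQ$ has finite GK-dimension and $v,w$ are cyclic vertices, then $\Ext^1_{\QGr kQ}(\pi^*\cO_v,\pi^*\cO_w)$ is nonzero exactly when $E_Q$ has an arrow $v\to w$.
\end{Thm}

\begin{Thm}[See Section \ref{sec.equiv}]\label{thm.main}
If $kQ$ and $kQ'$ have finite GK-dimension, then
$$\QGr kQ\equiv\QGr kQ'\quad\Longleftrightarrow\quad E_Q\cong E_{Q'}.$$
\end{Thm}

We will see that the arrows of $E_Q$ are the strict relations of a poset. Given a finite poset $\cP$, let $\Gamma(\cP)$ be the quiver on $\cP$ with one arrow $x\to y$ for each relation $x\preceq y$. Given a finitely presented monomial algebra $\Lambda$, let $Q_\Lambda$ be its Ufnarovskii graph, and put $E_\Lambda=E_{Q_\Lambda}$ when the GK-dimension is finite. For $\Lambda=kQ$, put $E_\Lambda=E_Q$.

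\begin{Cor}\label{cor.main}
Let $\Lambda$ and $\Lambda'$ be path algebras or finitely presented monomial algebras of finite GK-dimension. Then $\QGr\Lambda\equiv\QGr k\Gamma(E_\Lambda)$, and $\QGr\Lambda\equiv\QGr\Lambda'$ if and only if $E_\Lambda\cong E_{\Lambda'}$.
\end{Cor}
\begin{proof}
For monomial $\Lambda$ one has $\QGr\Lambda\equiv\QGr kQ_\Lambda$ by \cite{HS0,HS1}, and $kQ_\Lambda$ has finite GK-dimension when $\Lambda$ does \cite{U}. The incidence matrix of $\Gamma(\cP)$ is unipotent, so $k\Gamma(\cP)$ has finite GK-dimension, and $E_{\Gamma(\cP)}=\cP$. Now apply Theorem \ref{thm.main}.
\end{proof}

\subsection{The proof and earlier work.}
The hard part is the implication $\Leftarrow$ in Theorem \ref{thm.main}. In \cite{Ho} it rests on Smith's equivalence between $\QGr kQ$ and the modules over an ultramatricial algebra \cite{Sm1}, on Elliott's classification of those algebras (see \cite[Chapter 15]{Good}), and on a long computation of the ordered group $K_0$. D'Andrea and Zegers \cite{DZ} treat a $C^*$-algebraic counterpart, for acyclic graphs with a loop added at every vertex, also by computing dimension groups.

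Here these three ingredients are replaced by a description of $\QGr kQ$ as an inverse limit (Section \ref{sec.towers}) and two facts about triangular matrices. One block factorization removes a vertex that has no loop (Lemma \ref{lem.remove}). One binomial expansion supplies the positivity needed to interleave two matrices (Lemma \ref{lem.positive}). The proofs of the three theorems assume only the basic formalism of quotient categories.

Several of the ideas have earlier sources. Proposition \ref{prop.limit} is a form of Smith's description of $\QGr kQ$ by graded modules over a Leavitt path algebra \cite{Sm1}, with those modules viewed as quiver representations as in Ko\c{c} and \"Ozayd{\i}n \cite{KO}. Lemma \ref{lem.telescope} is the telescoping of Bratteli diagrams \cite{Br}. It yields the Veronese equivalence of Verevkin \cite{V}, as well as Smith's theorem \cite{Sm2} that $\QGr kQ$ is invariant under Williams' move $RS\mapsto SR$ \cite{W}. The recursion in Proposition \ref{prop.interleave} was used for primitive matrices by Bratteli, Jorgensen, Kim and Roush \cite[Proposition 2]{BJKR}, with positivity coming from the Perron eigenvalue. From \cite{Ho} we keep the passage to a Veronese quiver, the choice of a maximal vertex in Section \ref{sec.simple}, and the nonsplit extension in Section \ref{sec.ext}. Binomial expansions of unipotent matrices also occur in the $K_0$ computation there.

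\section{Notation and conventions.}

\subsection{Quivers.}
Quivers are finite and may have loops and multiple arrows. Paths are read from left to right, and $s(p)$, $t(p)$, $|p|$ denote source, target and length. A path is {\bf closed} if $|p|>0$ and $s(p)=t(p)$. A {\bf simple cycle} is a closed path that meets no vertex twice, apart from returning to its source at the end. A vertex is {\bf cyclic} if it is the source of a closed path.

The $(u,w)$ entry of the incidence matrix $M_Q$ counts the arrows $u\to w$. We pass freely between quivers and square matrices over $\NN=\{0,1,\dots\}$. The quiver $Q^{(d)}$ has the vertex set $Q_0$ of $Q$, and its arrows are the paths of length $d$ in $Q$. Its matrix is $M_Q^d$.

\subsection{The quotient category.}
The algebra $kQ$ is graded by path length, $e_u$ is the trivial path at $u$, and $\Gr kQ$ is the category of $\ZZ$-graded right modules. A module is {\bf torsion} if each of its elements is killed by all sufficiently long paths. We write $\pi^*\colon\Gr kQ\to\QGr kQ$ for the quotient by the torsion modules.

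We use the following standard facts \cite[Chapter III]{Ga}. The functor $\pi^*$ is exact, and any exact functor that kills the torsion modules factors through $\pi^*$ by an exact functor. Subobjects of $\pi^*X$ come from submodules of $X$. Finally, if $Y$ is torsion free, then $\Hom(\pi^*X,\pi^*Y)=\varinjlim\Hom(X',Y)$, where $X'$ runs over the submodules with $X/X'$ torsion.

\subsection{Point modules.}
A {\bf point module} is a graded module $P$, generated in degree $0$, with $\dim P_n=1$ for all $n\ge0$. Each $\cO_v$ is one. A point module is torsion free, and its nonzero graded submodules are the tails $P_{\ge n}$. Hence $\pi^*P$ is simple, and for torsion free $Y$,
\begin{equation}\label{eq.hom}
\Hom_{\QGr kQ}(\pi^*P,\pi^*Y)=\varinjlim_n\Hom_{\Gr kQ}(P_{\ge n},Y).
\end{equation}

\section{Graded modules and towers of matrices.}\label{sec.towers}

\subsection{Towers.}
For a finite set $J$, let $\cV^J$ be the category of families $V=(V(j))_{j\in J}$ of vector spaces. A $J'\times J$ matrix $A$ over $\NN$ defines a functor
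$$A\colon\cV^J\to\cV^{J'},\qquad (AV)(i)=\bigoplus_{j\in J}V(j)^{\oplus A_{ij}}.$$
This functor is exact and commutes with direct limits. Up to natural isomorphism, a product of matrices gives the composite of their functors.

Let $A_0,A_1,\dots$ be matrices over $\NN$ such that every product $A_nA_{n+1}$ is defined. An object of the category $\cL(A_0,A_1,\dots)$ is a sequence of families $V_0,V_1,\dots$ together with isomorphisms
$$\theta_n\colon V_n\longrightarrow A_nV_{n+1}.$$
A morphism is a sequence of maps $V_n\to V_n'$ commuting with the $\theta_n$. Replacing each functor $A_n$ by an isomorphic one gives an isomorphic category. We abbreviate $\cL(A,A,\dots)$ to $\cL(A)$.

\begin{lemma}[Telescoping]\label{lem.telescope}
Let $0\le n_0<n_1<\cdots$ and $B_i=A_{n_i}\cdots A_{n_{i+1}-1}$. Then $(V_n)_n\mapsto(V_{n_i})_i$ is an equivalence $\cL(A_0,A_1,\dots)\equiv\cL(B_0,B_1,\dots)$.
\end{lemma}
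\begin{proof}
Composing the structure maps gives isomorphisms
\begin{equation}\label{eq.composite}
V_n\longrightarrow A_n\cdots A_{m-1}V_m\qquad(n\le m),
\end{equation}
and these make $(V_{n_i})_i$ an object of $\cL(B_0,B_1,\dots)$. Conversely, given an object $(W_i)$ of that category, put $V_n=A_n\cdots A_{n_i-1}W_i$, where $i$ is least with $n\le n_i$. In particular $V_{n_i}=W_i$. Let $\theta_n$ be the structure map $W_i\to B_iW_{i+1}$ if $n=n_i$, and the identity otherwise. One composite of these two functors is the identity, and the maps \eqref{eq.composite} identify the other with the identity.
\end{proof}

In particular, whenever $RS$ and $SR$ are both defined,
\begin{equation}\label{eq.swap}
\cL(RS)\equiv\cL(R,S,R,S,\dots)\equiv\cL(SR).
\end{equation}

\subsection{Saturated modules.}
Let $Q$ be any quiver and $M=M_Q$. A graded $kQ$-module $X$ is the same thing as a sequence of families $X_n=(X_ne_u)_{u\in Q_0}$, $n\in\ZZ$, with arbitrary maps $\theta_n\colon X_n\to MX_{n+1}$. At the vertex $u$ the map is
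$$X_ne_u\longrightarrow\bigoplus_{a\colon s(a)=u}X_{n+1}e_{t(a)},\qquad x\mapsto(xa)_a,$$
where $a$ runs over arrows. Call $X$ {\bf saturated} if every $\theta_n$ is an isomorphism. Forgetting the negative degrees is an equivalence from the saturated modules to $\cL(M)$, because they are recovered as $X_{-j}\cong M^jX_0$.

For any graded module $X$, put
\begin{equation}\label{eq.sat}
\wt X_n=\varinjlim\,\bigl(X_n\to MX_{n+1}\to M^2X_{n+2}\to\cdots\bigr).
\end{equation}
Since $M$ commutes with direct limits, there is a canonical isomorphism $\wt X_n\cong M\wt X_{n+1}$. Thus $\wt X$ is a saturated module. The functor $X\mapsto\wt X$ is exact. The first terms in \eqref{eq.sat} give a natural module map $\eta_X\colon X\to\wt X$, which is an isomorphism if $X$ is saturated.

\begin{Prop}\label{prop.limit}
The map $\pi^*\eta_X$ is an isomorphism for every $X$. The functor $X\mapsto\wt X$ induces an exact functor $F\colon\QGr kQ\to\Gr kQ$, which is an equivalence onto the saturated modules with quasi-inverse $\pi^*$. Consequently
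$$\QGr kQ\equiv\cL(M_Q).$$
\end{Prop}
\begin{proof}
The map $X_n\to M^jX_{n+j}$ is $x\mapsto(xp)_{|p|=j}$. Hence $\ker\eta_X$ is the torsion submodule of $X$, and saturated modules are torsion free. If $y\in\wt X_n$ is represented by $(y_p)_{|p|=j}\in M^jX_{n+j}$, then $yp=\eta_X(y_p)$ for every path $p$ of length $j$. So the cokernel of $\eta_X$ is torsion too, and $\pi^*\eta_X$ is an isomorphism.

If $X$ is torsion, then $\wt X$ is both torsion and torsion free, so it is zero. Therefore $\wt X=F\pi^*X$ for an exact functor $F$. Now $\eta$ gives natural isomorphisms $X\cong F\pi^*X$ for saturated $X$, and $\pi^*X\cong\pi^*F\pi^*X$ for all $X$.
\end{proof}

\begin{Cor}\label{cor.veronese}
For $d\geq1$ there is an equivalence $\QGr kQ\equiv\QGr kQ^{(d)}$ sending $\pi^*X$ to $\pi^*\bigl(\bigoplus_nX_{dn}\bigr)$.
\end{Cor}
\begin{proof}
Apply Lemma \ref{lem.telescope} with $n_i=di$, and compute the limit \eqref{eq.sat} using every $d$-th term.
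\end{proof}

\section{Path algebras of finite GK-dimension.}\label{sec.gk}

From now on $kQ$ has finite GK-dimension. Two distinct closed paths with the same source and the same length would generate a free subalgebra, which has exponential growth. So \emph{a closed path is determined by its source and its length}.

A shortest closed path at a cyclic vertex $v$ is a simple cycle. If $c$ and $c'$ are simple cycles at $v$, then $c^{|c'|}=(c')^{|c|}$, and stopping at the first return to $v$ gives $c=c'$. This justifies the notation $c_v$.

\begin{lemma}\label{lem.power}
There is a $d\ge1$ with the following properties.
\begin{enumerate}
\item In $Q^{(d)}$ each cyclic vertex of $Q$ carries exactly one loop, and every closed path is a power of one of these loops.
\item For distinct cyclic vertices $v,w$, the following are equivalent: $E_Q$ has an arrow $v\to w$; $Q^{(d)}$ has an arrow $v\to w$; $Q^{(d)}$ has a path from $v$ to $w$.
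\end{enumerate}
\end{lemma}
\begin{proof}
For each arrow $v\to w$ of $E_Q$, fix a path in $Q$ from $v$ to $w$ of length divisible by $n_vn_w$. Choose $d$ larger than all these lengths and divisible by $n_vn_w$ for all cyclic $v$ and $w$.

A closed path of length $j$ at $v$ in $Q^{(d)}$ is a closed path of length $jd$ in $Q$. So $v$ is cyclic and the path is $c_v^{jd/n_v}$. This proves (1). Prefixing a power of $c_v$ brings each fixed path to length exactly $d$, so an arrow of $E_Q$ gives an arrow of $Q^{(d)}$. Conversely, a path in $Q^{(d)}$ is a path in $Q$ of length divisible by $d$, hence by $n_vn_w$. This proves (2).
\end{proof}

By Lemma \ref{lem.power}, the quivers $Q$ and $Q^{(d)}$ have the same Ext-quiver. The equivalence of Corollary \ref{cor.veronese} sends $\pi^*\cO_v$ to $\pi^*\cO_v$. \emph{In proving the three theorems we may therefore replace $Q$ by $Q^{(d)}$, and we do so from here on.}

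Write $u\preceq u'$ if there is a path, possibly trivial, from $u$ to $u'$. By (1) this is a partial order on $Q_0$, and the cyclic vertices are those with a loop. By (2), $E_Q$ is the induced poset on the cyclic vertices, and each relation $v\prec w$ between them is realized by an arrow of $Q$. The module $\cO_v$ is now $k[t]$ placed at $v$, with the loop acting as $t$ and all other arrows acting as zero.

\section{Cyclic point modules and simple objects.}\label{sec.simple}

\begin{lemma}\label{lem.max}
Let $V$ be a saturated module, and let $v$ be a vertex with $Ve_v\ne0$ and $Ve_u=0$ for all $u\succ v$. Then $v$ is cyclic and $V_0e_v\neq0$. For each nonzero $x\in V_0e_v$ there is an embedding $\cO_v\to V$ with $e_v\mapsto x$.
\end{lemma}
\begin{proof}
An arrow from $v$ that is not a loop ends at a vertex $u\succ v$, so it acts as zero. Saturation therefore gives $V_ne_v\cong(V_{n+1}e_v)^{\oplus M_{vv}}$ for all $n$, where $M=M_Q$. Since $Ve_v\neq0$, there is a loop at $v$, and it maps each $V_ne_v$ bijectively onto $V_{n+1}e_v$. The assertions follow.
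\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.simple}]
Each $\pi^*\cO_v$ is simple because $\cO_v$ is a point module. For $v\neq w$ the modules $\cO_v$ and $\cO_w$ are supported at different vertices, so $\pi^*\cO_v\not\cong\pi^*\cO_w$ by \eqref{eq.hom}.

By Proposition \ref{prop.limit}, any simple object is isomorphic to $\pi^*V$ for a nonzero saturated module $V$. Choose $v$ maximal with $Ve_v\ne0$. Lemma \ref{lem.max} embeds $\cO_v$ in $V$, and hence $\pi^*\cO_v\cong\pi^*V$.
\end{proof}

\section{Extensions between point modules.}\label{sec.ext}

\begin{proof}[Proof of Theorem \ref{thm.ext}]
Suppose $v\prec w$, and choose an arrow $r\colon v\to w$ of $Q$. Let $X$ consist of one copy of $k[t]$ at $v$ and one at $w$. The two loops and $r$ act as multiplication by $t$, and all other arrows act as zero. Then $X$ is torsion free, and there is an exact sequence
$$0\to\cO_w\to X\to\cO_v\to0.$$
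The arrow $r$ kills $\cO_v$ but is injective on $Xe_v$, so every map $(\cO_v)_{\ge n}\to X$ is zero. By \eqref{eq.hom}, the sequence does not split in $\QGr kQ$.

Now suppose $v\not\prec w$, which includes the case $v=w$. Applying the exact functor $F$ to an extension of $\pi^*\cO_v$ by $\pi^*\cO_w$ gives an exact sequence of saturated modules
$$0\to\wt\cO_w\to V\xrightarrow{\ g\ }\wt\cO_v\to0,$$
and applying $\pi^*$ recovers the extension. By \eqref{eq.sat}, $\wt\cO_we_u=0$ unless $u\preceq w$, and $\wt\cO_ve_u=0$ unless $u\preceq v$. No vertex $u\succ v$ satisfies either condition, so $Ve_u=0$ for all $u\succ v$.

Write $\eta=\eta_{\cO_v}$ and lift the nonzero element $\eta(e_v)$ to some $x\in V_0e_v$. Lemma \ref{lem.max} gives $f\colon\cO_v\to V$ with $f(e_v)=x$, so $gf=\eta$. Since $\pi^*\eta$ is an isomorphism, the extension splits.
\end{proof}

\section{The Ext-quiver determines the category.}\label{sec.equiv}

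Call a square matrix $M$ over $\NN$ {\bf triangular} if its diagonal entries lie in $\{0,1\}$ and it is upper triangular for some ordering of the indices. Call it {\bf unitriangular} if, in addition, all diagonal entries are $1$. For triangular $M$, let $E(M)$ be the set of vertices with a loop, partially ordered by the existence of a path. By Section \ref{sec.gk}, $M_Q$ is triangular and $E(M_Q)=E_Q$.

\subsection{Removing the vertices without loops.}

\begin{lemma}\label{lem.remove}
For every triangular $M$ there is a unitriangular $A$ with $E(A)=E(M)$ and $\cL(A)\equiv\cL(M)$.
\end{lemma}
\begin{proof}
Suppose $M_{xx}=0$. Let $J_1$ and $J_2$ be the possibly empty sets of indices before and after $x$. In block form with respect to $J_1,\{x\},J_2$,
$$
M=\begin{pmatrix}M_1&b&D\\0&0&c\\0&0&M_2\end{pmatrix}
=\begin{pmatrix}I&0\\0&c\\0&M_2\end{pmatrix}
\begin{pmatrix}M_1&b&D\\0&0&I\end{pmatrix}.
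$$
Multiplying the two factors in the opposite order gives
$$M'=\begin{pmatrix}M_1&bc+DM_2\\0&M_2\end{pmatrix}.$$
This matrix is triangular, with the same loops as $M$ and one vertex fewer. By \eqref{eq.swap}, $\cL(M')\equiv\cL(M)$. By induction on the size of $M$, it suffices to check that $E(M')=E(M)$.

The arrows of $M'$ are the arrows of $M$ inside $J_1$ or inside $J_2$, together with the paths of length two in $M$ whose first arrow leaves $J_1$. So every path in $M'$ gives a path in $M$. Conversely, take a path in $M$ from $v$ to $w$, where $v,w\in E(M)$. If $v$ and $w$ lie in the same $J_i$, then so does the whole path. Otherwise $v\in J_1$ and $w\in J_2$. Append the loop at $w$, and merge the arrow that leaves $J_1$ with the next arrow. The result is a path in $M'$ from $v$ to $w$.
\end{proof}

\subsection{Interleaving.}
For a finite poset $E$, let $G(E)$ be the set of integer matrices $I+N$, indexed by $E$, such that $N_{vw}=0$ unless $v\prec w$. This set is closed under products. It is a group, since $N$ is nilpotent and $(I+N)^{-1}=\sum_j(-N)^j$. It contains every unitriangular $A$ with $E(A)=E$.

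\begin{lemma}\label{lem.positive}
Let $A$ be unitriangular with $E(A)=E$, and let $U\in G(E)$. Then $UA^m$ has nonnegative entries for all large $m$.
\end{lemma}
\begin{proof}
As $UA^m\in G(E)$, only the entries $(v,w)$ with $v\preceq w$ need attention. Write $A=I+N$, and take a longest chain $v=v_0\prec\dots\prec v_h=w$. No vertex lies strictly between $v_i$ and $v_{i+1}$, so $A$ has an arrow $v_i\to v_{i+1}$. Hence $(N^h)_{vw}>0$.

Since there is no longer chain, a product of more than $h$ factors, each equal to $N$ or $U-I$, has $(v,w)$ entry zero. The binomial theorem therefore gives
$$(UA^m)_{vw}=\binom mh(N^h)_{vw}+\sum_{j<h}\binom mj(UN^j)_{vw}.$$
This is a polynomial in $m$ with positive leading coefficient.
\end{proof}

\begin{Prop}\label{prop.interleave}
If $A$ and $B$ are unitriangular and $E(A)=E(B)$, then $\cL(A)\equiv\cL(B)$.
\end{Prop}
\begin{proof}
Define matrices $C_i\in G(E(A))$ by $C_0=I$ and
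$$
C_{i+1}=\begin{cases}C_i^{-1}A^{m_i}&\text{if $i$ is even,}\\[2pt] C_i^{-1}B^{m_i}&\text{if $i$ is odd.}\end{cases}
$$
At each step, use Lemma \ref{lem.positive} to choose $m_i\ge1$ so that $C_{i+1}$ has entries in $\NN$. The products $C_0C_1,C_2C_3,\dots$ are positive powers of $A$, and the products $C_1C_2,C_3C_4,\dots$ are positive powers of $B$. Four applications of Lemma \ref{lem.telescope} give
\begin{align*}
\cL(A)&\equiv\cL(C_0C_1,C_2C_3,\dots)\equiv\cL(C_0,C_1,C_2,\dots)\\
&\equiv\cL(C_1C_2,C_3C_4,\dots)\equiv\cL(B).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
An equivalence of abelian categories preserves simple objects and nonsplit extensions. By Theorems \ref{thm.simple} and \ref{thm.ext}, an equivalence $\QGr kQ\equiv\QGr kQ'$ therefore induces an isomorphism $E_Q\cong E_{Q'}$.

Conversely, suppose $E_Q\cong E_{Q'}$. Make the replacement of Section \ref{sec.gk} for both quivers, and relabel vertices so that $E_Q=E_{Q'}$. Proposition \ref{prop.limit} and Lemma \ref{lem.remove} give unitriangular matrices $A$ and $B$ with $E(A)=E(B)$ such that
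$$\QGr kQ\equiv\cL(A)\qquad\text{and}\qquad\QGr kQ'\equiv\cL(B).$$
Proposition \ref{prop.interleave} completes the proof.
\end{proof}

All the equivalences constructed above are $k$-linear, and they can be written down from the matrices.

\begin{example}
Let
$$T(x,y)=\begin{pmatrix}1&x&y\\0&1&0\\0&0&1\end{pmatrix},$$
so that $T(x,y)T(x',y')=T(x+x',y+y')$. The matrices $A=T(1,1)$ and $B=T(1,2)$ have the same poset, but no positive power of one is a power of the other. They are interleaved by $C_{2i}=T(0,2^i)$ and $C_{2i+1}=T(2^i,0)$, since $C_{2i}C_{2i+1}=A^{2^i}$ and $C_{2i+1}C_{2i+2}=B^{2^i}$.
\end{example}

\end{document}
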